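\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\boldsymbol{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\IF}{\mathcal I_{\rm F}}
\newcommand{\IB}{\mathcal I_{\rm B}}
\newcommand{\IL}{\mathcal I_{\rm L}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cone}{cone}

\title{Projective Splitting without Monotonicity:\\ Asynchronous Convergence and Its Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnstone and Eckstein proved that asynchronous, block-iterative projective splitting with backward and forward steps converges weakly when every operator is monotone. We remove the monotonicity hypothesis. Each operator need only satisfy a quadratic inequality of its own, provided that these inequalities add up to a convex constraint on the primal-dual variable. In the monotone case the iterates are unchanged. For operators described by semimonotonicity and Lipschitz moduli, the condition is a linear matrix inequality, and it is exact: our method converges whenever it holds, boundary cases included, and otherwise no deterministic method converges in every Hilbert space. We also determine whether it is enough that the \emph{sum} of hypomonotone operators be monotone. Under the standard constraint qualification it is, for a recentered version of the method. Without the qualification every deterministic method can fail, even for two normal cones and one Lipschitz map on $\ell^2$.
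\end{abstract}

\section{Introduction}

Let $\cH_0,\dots,\cH_n$ be real Hilbert spaces with $\cH_n=\cH_0$, and let $G_i:\cH_0\to\cH_i$ be bounded linear operators with $G_n=I$. We study the inclusion
\begin{equation}\label{prob}
0\in\sum_{i=1}^n G_i^*T_i(G_iz),
\end{equation}
where $T_i:\cH_i\to2^{\cH_i}$. The indices are divided into two sets. For $i\in\IF$, the operator $T_i$ is Lipschitz on all of $\cH_i$ and is accessed by evaluation (forward steps). For $i\in\IB$, it is accessed through its resolvents (backward steps).

Projective splitting~\cite{ES08,ACS} solves \eqref{prob} by projecting repeatedly onto halfspaces that contain the primal-dual solutions. Combettes and Eckstein~\cite{CE}, followed by~\cite{E17}, showed that it may process only some of the operators at each iteration and may use outdated information. Johnstone and Eckstein~\cite[Theorem~1]{JE} proved weak convergence in this asynchronous, block-iterative setting when the Lipschitz operators are processed by two forward steps. Later work replaced Lipschitz continuity by continuity in finite dimension~\cite{JEcont}, treated richer systems of inclusions~\cite{BuiC}, and extended the algorithm of~\cite{CE} to inexact resolvents~\cite{Mad}. All of these results require every operator to be monotone.

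Splitting without monotonicity has developed separately. Douglas--Rachford methods for a weakly and a strongly monotone operator, and for the comonotone counterpart, were analyzed in~\cite{DP,BDP}. Evens et al.\ introduced semimonotone operators and treated the Douglas--Rachford and Chambolle--Pock methods~\cite{EPLP,ELP}; see also~\cite{Alc}. The most general framework we know is that of Alcantara, Dao and Takeda~\cite{ADT}, which allows any number of semimonotone operators, linear couplings, and cocoercive forward terms. These methods process every operator at every iteration, using current information. Randomized coordinate methods under a weak Minty condition appear in~\cite{NNT}. We know of no earlier convergence theorem for deterministic block-iterative or asynchronous splitting of nonmonotone operators.

\subsection{Intuition: the basic idea}

A primal-dual solution consists of $z$ and vectors $w_i\in T_i(G_iz)$ with $\sum_iG_i^*w_i=0$. If $T_i$ is monotone, each $(x_i,y_i)\in\gra T_i$ yields the inequality $\ip{G_iz-x_i}{y_i-w_i}\le0$, valid at every solution. The left side is an indefinite quadratic in $(z,w_i)$. Its sum over $i$ is affine, because $\sum_i\ip{G_iz}{w_i}=0$, and this sum is the separator of~\cite{CE,JE}.

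Suppose instead that $T_i$ is \emph{$(\mu_i,\nu_i)$-semimonotone}, meaning that
\[
\ip{x-x'}{y-y'}\ge\mu_i\|x-x'\|^2+\nu_i\|y-y'\|^2\qquad\forall\,(x,y),(x',y')\in\gra T_i,
\]
with moduli of either sign. Summing now gives a function with quadratic part $\sum_i(\mu_i\|G_iz\|^2+\nu_i\|w_i\|^2)$. If this is nonnegative whenever $\sum_iG_i^*w_i=0$, the function is convex, and its tangent plane at the current iterate is a valid cut. A positive modulus on one operator thus pays for a negative modulus on another, even if their graph points were computed at different times. The depth of the cut is still a sum of $n$ terms, each controlled by the step on a single operator. This is why asynchrony survives and why the stepsizes do not constrain one another.

\subsection{Summary of contributions}

\begin{enumerate}
\item Theorem~\ref{main} proves weak convergence of asynchronous, block-iterative projective splitting under arbitrary compatible quadratic inequalities. It contains the convergence theorem of~\cite{JE}. It also shows, in all the concrete cases we treat, that the iterates are bounded exactly when \eqref{prob} is solvable.
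\item Theorem~\ref{exact} shows that the range of semimonotonicity and Lipschitz moduli covered by Theorem~\ref{main} cannot be enlarged by any deterministic method, even a synchronous one, that works in every Hilbert space.
\item Theorems~\ref{sum} and~\ref{nosum} address the natural hypothesis that only the sum in \eqref{prob} is monotone. The first proves convergence under a constraint qualification. The second shows that the statement without one is false for every deterministic method.
\end{enumerate}

Several ingredients are borrowed. The update is Polyak's subgradient projection~\cite{Pol}. Cuts adjusted for nonmonotonicity were used in~\cite{Pet,EPLP}, and inner fixed-point iterations that reach stepsizes near $1/L$ in~\cite{AKW}. Our compatibility condition is a form of the quadratic separation used in robust control~\cite{IH}. Its necessity combines a lossless S-procedure, as in~\cite{MT}, with a resisting oracle~\cite{NY}. The outer loop of Theorem~\ref{sum} is the proximal point method~\cite{Roc}.

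\section{Mathematical Preliminaries}

\subsection{Notation}

Fix $\gamma>0$ and let $\bH=\cH_0\times\dots\times\cH_{n-1}$. For $p=(z,w_1,\dots,w_{n-1})\in\bH$ we set
\[
\|p\|^2=\gamma\|z\|^2+\sum_{i<n}\|w_i\|^2,\qquad w_n=-\sum_{i<n}G_i^*w_i,\qquad E_ip=(G_iz,w_i)\quad(i=1,\dots,n).
\]
Each $E_i$ is a bounded linear map into $\cH_i^2$, which carries the usual product norm. The extended solution set is
\[
\cS=\{p\in\bH: E_ip\in\gra T_i,\ i=1,\dots,n\},
\]
and $z$ solves \eqref{prob} exactly when it is the first component of a point of $\cS$. A \emph{quadratic form} on $\cH_i^2$ is a function $Q_i(q)=\ip{q}{W_iq}$ with $W_i$ bounded and self-adjoint.

\subsection{Main assumption on the problem}

\begin{assumption}\label{aprob}
There are quadratic forms $Q_1,\dots,Q_n$ such that:
\begin{enumerate}
\item $Q_i(q-q')\ge0$ for all $q,q'\in\gra T_i$;
\item if $a\in\cH_i^2$ and $Q_i(a-q)\ge0$ for all $q\in\gra T_i$, then $a\in\gra T_i$;
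\item $\sum_{i=1}^nQ_i(E_ip)\le0$ for all $p\in\bH$.
\end{enumerate}
\end{assumption}

For $Q_i(x,y)=\ip xy$, parts 1 and 2 say that $T_i$ is maximal monotone, and part 3 holds with equality. Part 2 implies that the graphs are nonempty.

\subsection{Our separator}

For $q=(q_1,\dots,q_n)$ with $q_i\in\cH_i^2$, define
\[
\varphi_q(p)=-\sum_{i=1}^nQ_i(E_ip-q_i).
\]

\begin{lemma}\label{sep}
Under Assumption~\ref{aprob}, $\varphi_q$ is continuous and convex. If $q_i\in\gra T_i$ for all $i$, then $\varphi_q\le0$ on $\cS$. Writing $(\xi_i,\eta_i)=2W_i(q_i-E_ip)$, we have
\begin{equation}\label{grad}
\nabla\varphi_q(p)=\Big(\gamma^{-1}\sum_{i=1}^nG_i^*\xi_i,\ \eta_1-G_1\eta_n,\ \dots,\ \eta_{n-1}-G_{n-1}\eta_n\Big).
\end{equation}
\end{lemma}
\begin{proof}
The quadratic part of $\varphi_q$ is nonnegative by Assumption~\ref{aprob}(3), which gives convexity. The second claim follows from Assumption~\ref{aprob}(1). The derivative of $\varphi_q$ in a direction $p'$ is $\sum_i(\ip{\xi_i}{G_iz'}+\ip{\eta_i}{w_i'})$, and substituting $w_n'=-\sum_{i<n}G_i^*w_i'$ gives \eqref{grad}.
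\end{proof}

\section{Our Algorithm}

\subsection{Algorithm definition}

The algorithm uses the forms $Q_i$, sets $I_k\subseteq\{1,\dots,n\}$ of active indices, delayed indices $1\le d(i,k)\le k$, and relaxation parameters $\beta_k\in[\underline\beta,\overline\beta]\subset(0,2)$.

\medskip\noindent\textbf{Algorithm 1.} Start from arbitrary $p^1\in\bH$ and $q_i^0\in\cH_i^2$. For $k=1,2,\dots$:
\begin{enumerate}
\item For $i\in I_k$, compute $q_i^k=(x_i^k,y_i^k)\in\gra T_i$ from $E_ip^{d(i,k)}$, as in Section~\ref{steps}. For $i\notin I_k$, keep $q_i^k=q_i^{k-1}$.
\item Let $\varphi_k=\varphi_{q^k}$, and compute $g^k=\nabla\varphi_k(p^k)$ from \eqref{grad}.
\item Let $\alpha_k=\beta_k\max\{\varphi_k(p^k),0\}/\|g^k\|^2$ if $g^k\ne0$, and $\alpha_k=0$ otherwise.
\item Set $p^{k+1}=p^k-\alpha_kg^k$.
\end{enumerate}

For $Q_i(x,y)=\ip xy$ we have $\xi_i=y_i-w_i$ and $\eta_i=x_i-G_iz$. Steps 2--4 are then the projection of~\cite[Algorithm~2]{JE}, without its early termination test. In general the only added work is applying the $W_i$, which are $2\times2$ scalar matrices in Sections~\ref{secexact} and~\ref{secsum}.

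\subsection{Backward and forward steps}\label{steps}

Given $\Delta>0$, we call $q\in\gra T_i$ a \emph{$\Delta$-step at} $a=(\theta,w)\in\cH_i^2$ if
\begin{equation}\label{step}
Q_i(q-a)\le-\Delta\|q-a\|^2.
\end{equation}
If such a step exists at every $a$, then Assumption~\ref{aprob}(2) holds for $T_i$, since \eqref{step} and $Q_i(a-q)\ge0$ force $a=q$.

We drop the index $i$ and give two constructions. For moduli with $4\mu\nu<1$ and for $L>0$, put
\[
R(x,y)=\ip xy-\mu\|x\|^2-\nu\|y\|^2,\qquad \Lambda(x,y)=L^2\|x\|^2-\|y\|^2,\qquad h(\rho)=\mu\rho^2+\rho+\nu.
\]
These forms express semimonotonicity and Lipschitz continuity, and
\begin{equation}\label{dir}
R(-\rho r,r)=-h(\rho)\|r\|^2,\qquad\Lambda(-\rho r,r)=-(1-\rho^2L^2)\|r\|^2.
\end{equation}
Some $\rho>0$ always satisfies $h(\rho)>0$: take $\rho$ large if $\mu\ge0$, and $\rho=-1/(2\mu)$ if $\mu<0$. The first lemma is Minty's theorem for semimonotone operators; compare~\cite{EPLP}.

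\begin{lemma}\label{back}
Let $T$ be $(\mu,\nu)$-semimonotone, and let $\rho>0$ satisfy $h(\rho)>0$. Then $T$ is maximal with this property if and only if $I+\rho T$ is onto. In that case, for each $a=(\theta,w)$ there is a unique $(x,y)\in\gra T$ with $x+\rho y=\theta+\rho w$. It is a $\Delta$-step for $R$ with $\Delta=h(\rho)/(1+\rho^2)$.
\end{lemma}
\begin{proof}
Write $h=h(\rho)$, $b=x+\rho y$ and $c=(1+2\mu\rho)/(2h)$. Expanding gives
\[
R(x,y)=\frac{1-4\mu\nu}{4h}\|b\|^2-h\|y-cb\|^2.
\]
So a graph is semimonotone exactly when $b\mapsto y-cb$ is single valued and Lipschitz on its domain, with constant $\sqrt{1-4\mu\nu}/(2h)$. By the Kirszbraun--Valentine theorem, such a map extends to the whole space with the same constant. This proves the first two claims. The last follows from \eqref{dir}, since $(x,y)-a=(-\rho r,r)$ with $r=y-w$.
\end{proof}

\begin{lemma}\label{forw}
Let $T$ be $L$-Lipschitz on the whole space, let $0<\rho<1/L$, and let $Q$ be a quadratic form with $Q(-\rho r,r)\le-c\|r\|^2$ for all $r$. Given $a=(\theta,w)$, define
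\[
x^{(0)}=\theta,\qquad x^{(j+1)}=\theta-\rho\,(Tx^{(j)}-w).
\]
If $0<\Delta<c/(1+\rho^2)$, then $(x^{(j)},Tx^{(j)})$ is a $\Delta$-step at $a$ for all $j\ge j_0$, where $j_0$ depends only on $\rho,L,c,\Delta$ and $Q$.
\end{lemma}
\begin{proof}
The recursion is a contraction with factor $\rho L$. Let $x$ be its fixed point and $r=Tx-w$. Then $(x,Tx)-a=(-\rho r,r)$, and
\[
\|(x^{(j)},Tx^{(j)})-(x,Tx)\|\le\sqrt{1+L^2}\,(\rho L)^j\rho\|r\|.
\]
The form $Q+\Delta\|\cdot\|^2$ is at most $-(c-\Delta(1+\rho^2))\|r\|^2$ at $(-\rho r,r)$. Replacing $x$ by $x^{(j)}$ changes its value by $O((\rho L)^j)\|r\|^2$.
\end{proof}

The case $j=1$ is the two-forward-step procedure of~\cite{JE}. It already suffices if $\nu\ge0$ and $\rho(L+|\mu|)<1/2$. Indeed, with $r_j=Tx^{(j)}-w$ we have $q-a=(-\rho r_0,r_1)$ and $\|r_1-r_0\|\le\rho L\|r_0\|$, so
\begin{equation}\label{two}
R(q-a)\le-\rho\big(1-\rho(L+|\mu|)\big)\|r_0\|^2,\qquad\Lambda(q-a)\le-(1-2\rho L)\|r_0\|^2,
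\end{equation}
while $\|q-a\|^2\le(\rho^2+(1+\rho L)^2)\|r_0\|^2$.

\section{Convergence Analysis}

\subsection{Algorithm assumptions}

\begin{assumption}\label{adelay}
There are integers $M\ge1$ and $D\ge0$ such that every index is active at least once in any $M$ consecutive iterations, and $k-d(i,k)\le D$ whenever $i\in I_k$.
\end{assumption}

\begin{assumption}\label{astep}
There is $\Delta>0$ such that, for all large $k$ and all $i\in I_k$, the point $q_i^k$ is a $\Delta$-step at $E_ip^{d(i,k)}$.
\end{assumption}

Assumption~\ref{adelay} is the same as in~\cite{JE}. For $Q_i(x,y)=\ip xy$, Assumption~\ref{astep} follows from the stepsize and error conditions imposed there. For forward steps, use the first inequality in \eqref{two} with $\mu=\nu=0$, together with $\inf_k\rho_i^k>0$ and $\limsup_k\rho_i^k<1/L_i$. For an inexact backward step $x+\rho y=\theta+\rho w+e$, the conditions in~\cite{JE} are
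\[
\ip{\theta-x}{e}\ge-\sigma\|\theta-x\|^2,\qquad\ip{e}{y-w}\le\sigma\rho\|y-w\|^2,
\]
with $\sigma<1$ and $\rho$ bounded away from $0$ and $\infty$. They bound $\ip{\theta-x}{y-w}$ from below by both $(1-\sigma)\rho^{-1}\|\theta-x\|^2$ and $(1-\sigma)\rho\|y-w\|^2$, which gives \eqref{step}. The further hypothesis in~\cite{JE} that the errors are bounded is not needed.

\subsection{Main result}

\begin{theorem}\label{main}
Suppose that Assumptions~\ref{aprob}--\ref{astep} hold.
\begin{enumerate}
\item[(a)] If $\cS\ne\emptyset$, then $p^k$ converges weakly to some $\bar p\in\cS$, and $q_i^k-E_ip^k\to0$ for every $i$. In particular, $x_i^k\rightharpoonup G_i\bar z$ and $y_i^k\rightharpoonup\bar w_i$.
\item[(b)] Suppose also that for each $i$ there are $t_i\in\R$ and $c_i>0$ with $Q_i(x,t_ix)\ge c_i\|x\|^2$ for all $x$. If $\cS=\emptyset$, then $\{p^k\}$ is unbounded.
\end{enumerate}
\end{theorem}

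The extra hypothesis of (b) holds with $t_i=1$ in the monotone case. The proof follows the plan of~\cite{E17,JE}: the steps $p^{k+1}-p^k$ vanish, so delays become harmless and $q_i^k-E_ip^k\to0$. The weak limit points are then identified using the convexity of $\varphi_q$, which takes the place of monotonicity.

\subsection{Three technical lemmas}

Assumptions~\ref{aprob}--\ref{astep} are in force. For $k\ge M$ we have $q_i^k\in\gra T_i$. For large $k$, each $q_i^k$ is a $\Delta$-step at $a_i^k=E_ip^{l(i,k)}$, for some index $l(i,k)$ with $0\le k-l(i,k)<M+D$.

\begin{lemma}\label{fejer}
Let $b=2/\overline\beta-1>0$. For every $k$ and every $p\in\bH$,
\[
\|p^{k+1}-p\|^2\le\|p^k-p\|^2-b\|p^{k+1}-p^k\|^2+2\alpha_k\varphi_k(p).
\]
\end{lemma}
\begin{proof}
By convexity, $\ip{g^k}{p^k-p}\ge\varphi_k(p^k)-\varphi_k(p)$. Expand $\|p^k-\alpha_kg^k-p\|^2$ and use $\alpha_k\varphi_k(p^k)=\|p^{k+1}-p^k\|^2/\beta_k$.
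\end{proof}

\begin{lemma}\label{bdd}
If $\{p^k\}$ is bounded, then so are $\{q^k\}$ and $\{g^k\}$.
\end{lemma}
\begin{proof}
Fix $\hat q_i\in\gra T_i$, and put $r=q_i^k-a_i^k$ and $s=a_i^k-\hat q_i$. For large $k$,
\[
0\le Q_i(r+s)\le-\Delta\|r\|^2+2\|W_i\|\|r\|\|s\|+\|W_i\|\|s\|^2.
\]
Since $s$ stays bounded, so does $r$. Formula \eqref{grad} then bounds $g^k$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $\{p^k\}$ is bounded, $p^{k+1}-p^k\to0$, and $\inf\varphi_k\le0$ for $k\ge M$. Then $q_i^k-E_ip^k\to0$ for every $i$, and every weak limit point of $\{p^k\}$ lies in $\cS$.
\end{lemma}
\begin{proof}
Let $k\ge M$. If $\varphi_k(p^k)>0$, then $p^k$ does not minimize the convex function $\varphi_k$, so $g^k\ne0$. Hence, by Lemma~\ref{bdd},
\[
\max\{\varphi_k(p^k),0\}=\|p^{k+1}-p^k\|\,\|g^k\|/\beta_k\to0.
\]
Since the delays are bounded, $a_i^k-E_ip^k\to0$. Quadratic forms are Lipschitz on bounded sets, so
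\[
\varphi_k(p^k)=-\sum_iQ_i(q_i^k-a_i^k)+o(1)\ge\Delta\sum_i\|q_i^k-a_i^k\|^2+o(1).
\]
Thus $q_i^k-a_i^k\to0$, which proves the first claim.

Let $\bar p$ be a weak limit point, and choose any $q_i\in\gra T_i$ for $i=1,\dots,n$. From $Q_i(q_i^k-q_i)\ge0$ and the first claim, $\limsup_k\varphi_q(p^k)\le0$. A continuous convex function is weakly lower semicontinuous, so $\varphi_q(\bar p)\le0$. The $q_i$ were chosen independently, and therefore
\[
\sum_im_i\ge0,\qquad\text{where }m_i=\inf_{q_i\in\gra T_i}Q_i(E_i\bar p-q_i).
\]
If $m_i\ge0$, then $E_i\bar p\in\gra T_i$ by Assumption~\ref{aprob}(2), so $m_i=0$. Hence no $m_i$ is positive. It follows that all $m_i$ vanish and $\bar p\in\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{Part (a).} By Lemmas~\ref{sep} and~\ref{fejer}, for every $p\in\cS$ the sequence $\|p^k-p\|$ is nonincreasing for $k\ge M$, and $\sum_k\|p^{k+1}-p^k\|^2<\infty$. So Lemma~\ref{limit} applies. A sequence that is Fej\'er monotone with respect to a nonempty set, and has all its weak limit points in that set, converges weakly to a point of the set~\cite[Theorem~5.5]{BC}. This proves (a).

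\emph{Part (b).} Let $N=\sum_it_iG_i^*G_i$. If $w_i=t_iG_iz$ for $i<n$, then $w_n=t_nz-Nz$, so Assumption~\ref{aprob}(3) gives $Q_n(z,t_nz-Nz)\le0$. Since $Q_n(z,t_nz)\ge c_n\|z\|^2$, the operator $N$ is bounded below. It is self-adjoint and hence invertible. For $q=((x_i,y_i))_i$, set
\[
z=N^{-1}\sum_iG_i^*(t_ix_i-y_i),\qquad w_i=y_i+t_i(G_iz-x_i)\quad(i=1,\dots,n).
\]
Then $\sum_iG_i^*w_i=0$, so this defines a point $Pq\in\bH$. The map $P$ is bounded and linear, and $\varphi_q(Pq)\le0$. In particular, $\inf\varphi_k\le0$.

Suppose that $\{p^k\}$ is bounded, so that $\{q^k\}$ is bounded too. Take any $m\ge M$ such that $\alpha_M,\dots,\alpha_m$ are not all zero. Normalize them to weights $\vartheta_k$ with sum $1$, and let $\bar q=\sum_k\vartheta_kq^k$. For every $p$,
\[
\sum_k\vartheta_k\varphi_k(p)=\varphi_{\bar q}(p)-\frac12\sum_{k,l}\vartheta_k\vartheta_l\sum_iQ_i(q_i^k-q_i^l)\le\varphi_{\bar q}(p).
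\]
Summing Lemma~\ref{fejer} with $p=P\bar q$ therefore gives
\[
b\sum_{k=M}^m\|p^{k+1}-p^k\|^2\le\|p^M-P\bar q\|^2,
\]
and the right side is bounded independently of $m$. So $p^{k+1}-p^k\to0$. By Lemma~\ref{limit}, any weak limit point of $\{p^k\}$ lies in $\cS$, and thus $\cS\ne\emptyset$. \qed

\medskip
Solution-relative inequalities, of the kind used in~\cite{EPLP,Alc}, are also covered when the spaces are finite dimensional and the graphs are closed. In that setting, part (a) needs Assumption~\ref{aprob}(1) only for $q'=E_ip$ with $p\in\cS$, and does not need Assumption~\ref{aprob}(2). One takes $\hat q_i=E_ip$ in Lemma~\ref{bdd}, and the last claim of Lemma~\ref{limit} follows from closedness.

\section{The Exact Range of Moduli}\label{secexact}

\subsection{The condition}

Fix moduli with $4\mu_i\nu_i<1$ for all $i$, and $L_i>0$ for $i\in\IF$. Let $R_i,\Lambda_i,h_i$ be as in Section~\ref{steps}. A problem belongs to \emph{the class} if each $T_i$ is $(\mu_i,\nu_i)$-semimonotone, maximally so for $i\in\IB$, and $L_i$-Lipschitz on $\cH_i$ for $i\in\IF$. We assume that the class is nondegenerate: for each $i$, some real $t_i$ satisfies
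\begin{equation}\label{nondeg}
t_i-\mu_i-\nu_it_i^2>0,\qquad\text{and }|t_i|<L_i\text{ if }i\in\IF.
\end{equation}
For $i\in\IB$ this is automatic.

Let $\IL$ be the set of $i\in\IF$ for which $h_i\le0$ on $(0,1/L_i)$. We will see that the semimonotonicity of these operators cannot be exploited by forward steps. Assign forms and stepsizes as follows:
\[
\begin{array}{lll}
\text{index}&\text{listed forms}&\text{admissible stepsizes}\\\hline
i\in\IB&R_i&\rho>0,\ h_i(\rho)>0\\
i\in\IF\setminus\IL&R_i,\ \Lambda_i&0<\rho<1/L_i,\ h_i(\rho)>0\\
i\in\IL&\Lambda_i&0<\rho<1/L_i
\end{array}
\]
Each index has admissible stepsizes. Our condition is the following.
\begin{quote}
(C) There are forms $Q_i$, each a nonnegative combination of the listed forms of index $i$ with coefficients not all zero, such that $\sum_iQ_i(E_ip)\le0$ for all $p$.
\end{quote}
This is a linear matrix inequality in the coefficients. If $\IL=\emptyset$, the choice $Q_i=R_i$ shows that (C) holds when
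\begin{equation}\label{simple}
\sum_i\mu_iG_i^*G_i\succeq0,\qquad\text{and}\qquad\sum_i\nu_i\|w_i\|^2\ge0\ \text{ whenever }\sum_iG_i^*w_i=0.
\end{equation}
For two operators and $G_1=I$, \eqref{simple} reads $\mu_1+\mu_2\ge0$ and $\nu_1+\nu_2\ge0$. For example, the moduli $(-1,1)$ and $(1,-1)$ qualify, and their class contains $T_1=-\frac12I$, $T_2=-2I$.

For the converse, let the $G_i$ be real $d_i\times d_0$ matrices. A problem \emph{over} a Hilbert space $\cK$ has $\cH_i=\cK^{d_i}$, with $G_i$ acting blockwise. Expanding in an orthonormal basis shows that (C) does not depend on $\cK\ne\{0\}$. A \emph{deterministic method} knows the $G_i$ and the moduli. From the answers received so far, it chooses its next query and its next output $z^k$ by an arbitrary rule. A query evaluates $T_i$ for some $i\in\IF$, or $(I+\rho T_i)^{-1}$ for some $i\in\IB$ and admissible $\rho$.

\begin{theorem}\label{exact}
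\begin{enumerate}
\item[(a)] Suppose that (C) and Assumption~\ref{adelay} hold. Run Algorithm 1 with the steps of Lemmas~\ref{back} and~\ref{forw}, a sufficiently small $\Delta$, and stepsizes $\rho_i^k$ varying in compact sets of admissible values. Then both conclusions of Theorem~\ref{main} hold for every problem in the class.
\item[(b)] Suppose that the $G_i$ are nonzero matrices and (C) fails. Then there is a Hilbert space $\cK$ with the following property. For every deterministic method, some problem in the class over $\cK$ has affine operators and a unique solution $z^*\ne0$, and every output of the method on this problem is orthogonal to $z^*$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{exact}}

By \eqref{dir}, every listed form is negative definite on $\{(-\rho r,r)\}$ for admissible $\rho$, uniformly for $\rho$ in a compact set. Lemmas~\ref{back} and~\ref{forw} therefore give $\Delta$-steps at every point, with one $\Delta$. Assumptions~\ref{aprob} and~\ref{astep} follow, and \eqref{nondeg} supplies the hypothesis of Theorem~\ref{main}(b). This proves (a). We prove (b) in four parts.

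\medskip\noindent\emph{Part 1. A point at which all listed forms are positive.}
For each $m$ and each primal-dual point $p$ over $\R^m$, record the vector of values $F(E_ip)$, where $F$ runs over the listed forms of all indices $i$. These vectors form a convex cone, since taking direct sums of points adds them. Suppose that the cone misses the open positive orthant. Separation gives nonnegative coefficients, not all zero, whose associated forms satisfy $\sum_iQ_i(E_ip)\le0$ for all $p$. Let $\mathcal J\ne\emptyset$ be the set of indices with a nonzero coefficient. By \eqref{nondeg}, $Q_i(x,t_ix)>0$ for $i\in\mathcal J$ and $x\ne0$.

If $n\notin\mathcal J$, choose $z$ with $G_iz\ne0$ for some $i\in\mathcal J$, and put $w_j=t_jG_jz$ for $j<n$. Then $\sum_iQ_i(E_ip)>0$, a contradiction. So $n\in\mathcal J$.

Suppose next that some $j<n$ lies outside $\mathcal J$, and let $N=\sum_{i\in\mathcal J}t_iG_i^*G_i$. There are $z\ne0$ and $w_j$ with $Nz+G_j^*w_j=0$: take $w_j=0$ if $N$ is singular, and otherwise take any $w_j$ with $G_j^*w_j\ne0$. Put $w_i=t_iG_iz$ for $i\in\mathcal J\setminus\{n\}$, and let the remaining $w_i$ with $i<n$ be zero. Then $w_n=t_nz$, and again $\sum_iQ_i(E_ip)>0$.

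Thus $\mathcal J$ contains every index, and (C) holds, contrary to hypothesis. Hence some $\hat p$ over some $\R^m$ makes all listed forms positive. After padding with zeros and perturbing slightly, we may assume that $m$ is even and $G_i\hat z\ne0$ for all $i$.

\medskip\noindent\emph{Part 2. A singular linear problem.}
Let $X_i=\R^{d_i}\otimes\R^m$. This space has even dimension, so we can write $\hat w_i=C_iG_i\hat z$, where $C_i=a_iI+b_iJ_i$ and $J_i$ is skew-symmetric and orthogonal. Let $\zeta_i$ be the complex number with real part $a_i$ and imaginary part $b_i$. Then $\ip x{C_ix}=a_i\|x\|^2$ and $\|C_ix\|=\|C_i^*x\|=|\zeta_i|\|x\|$. For each listed form $F$ of index $i$, it follows that $F(x,C_ix)$ is a positive constant times $\|x\|^2$. Moreover,
\[
\sum_iG_i^*C_iG_i\hat z=\sum_iG_i^*\hat w_i=0.
\]

\medskip\noindent\emph{Part 3. Inserting an isometry.}
For $i\in\IL$ let $c_i=C_i/L_i$, so that $\|c_i\|<1$. Given orthogonal matrices $O_i$ and $\varepsilon>0$, define
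\[
\Theta_i(s)=\begin{cases}
L_i(c_i+sO_i)(I+sc_i^*O_i)^{-1},&i\in\IL,\\
C_i,&i\notin\IL,\ i<n,\\
C_n+\varepsilon sI,&i=n\notin\IL.
\end{cases}
\]
These are rational matrix functions with no poles in the closed unit disc, and $\Theta_i(0)=C_i$. If $V$ is a linear isometry of a Hilbert space $\cK_0$, substituting $V$ into the power series defines an operator $\Theta_i(V)$ on $X_i\otimes\cK_0$. We claim that, for small $\varepsilon$, these operators belong to the class for every $V$.

Let $i\in\IL$. For any isometry $Y$, expanding the squares shows that $\|(c_i+Y)x\|=\|(I+c_i^*Y)x\|$. Taking $Y=O_i\otimes V$, we see that $y=\Theta_i(V)x$ satisfies $\|y\|=L_i\|x\|$. Hence
\[
R_i(x,y)\ge-(L_i+\mu_i+\nu_iL_i^2)\|x\|^2=-L_i^2h_i(1/L_i)\|x\|^2\ge0.
\]
For $i\notin\IL$, the required inequalities follow from Part 2 when $\varepsilon$ is small.

For $i\in\IB$ we must also examine the resolvents. The open set $\{\zeta\in\mathbb C:\operatorname{Re}\zeta-\mu_i-\nu_i|\zeta|^2>0\}$ contains $\zeta_i$, and it excludes $-1/\rho$ for every admissible $\rho$. For small $\varepsilon$ we thus have $|1+\rho\zeta_i|>\rho\varepsilon$ for all admissible $\rho$. The matrix $I+\rho C_i$ is $|1+\rho\zeta_i|$ times an orthogonal matrix. So $(I+\rho\Theta_i(V))^{-1}$ exists and is a norm-convergent power series in $V$, with coefficients independent of $V$. Maximality follows from Lemma~\ref{back}, and the claim is proved.

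Write $B(s)=\sum_iG_i^*\Theta_i(s)G_i=\sum_{j\ge0}B_js^j$, so that $B_0\hat z=0$. We arrange that $B(1)$ is invertible. Take $O_i=I$ for $i<n$. If $n\notin\IL$, it suffices to avoid finitely many values of $\varepsilon$. If $n\in\IL$, take a polar decomposition $\sum_{i<n}G_i^*\Theta_i(1)G_i=OS$, with $O$ orthogonal and $S\succeq0$, and set
\[
O_n=(I-Oc_n^*)^{-1}(O-c_n).
\]
Its transpose $(O^*-c_n^*)(I-c_nO^*)^{-1}$ is orthogonal by the same norm identity as above. Then $\Theta_n(1)=L_nO$, and $B(1)=O(S+L_nI)$ is invertible.

\medskip\noindent\emph{Part 4. Hiding the solution.}
Let $\cN$ be a nonseparable Hilbert space, $\cK_0=\ell^2(\mathbb Z_{\ge0};\cN)$, and $\cK=\R^m\otimes\cK_0$. Let $V$ be the forward shift on $\cK_0$. Let $e_0\in\cK_0$ be a unit vector supported on coordinate $0$, and put
\[
f=\sum_{j\ge1}B_j\hat z\otimes V^{j-1}e_0.
\]
Run the method with answers computed from $T_i=\Theta_i(V)$ for $i<n$ and $T_n=\Theta_n(V)-f$. The run involves countably many vectors. So there is a separable closed subspace $\cN'\subset\cN$ such that $\cK'=\ell^2(\mathbb Z_{\ge0};\cN')$ contains $e_0$, and all queries and outputs lie in the spaces $X_i\otimes\cK'$.

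The orthogonal complements of $\cK'$ in $\cK_0$ and in $\ell^2(\mathbb Z;\cN)$ both have Hilbert dimension $\dim\cN$. We may therefore identify $\cK_0$ with $\ell^2(\mathbb Z;\cN)$ by a unitary map that fixes $\cK'$ pointwise. Let $U$ be the bilateral shift under this identification. Then $U=V$ on the invariant subspace $\cK'$, and $e_{-1}=U^{-1}e_0$ is orthogonal to $\cK'$.

Now replace $V$ by $U$ in all the operators, keeping $f$. The new problem belongs to the class. All answers are given by power series in the shift, so by induction the run of the method is unchanged. The problem reads $B(U)z=f$, and $z^*=\hat z\otimes e_{-1}$ solves it because $B_0\hat z=0$. After complexification and Fourier transformation, $B(U)$ is multiplication by $B(s)$ on the unit circle. The rational function $\det B(s)$ is nonzero at $s=1$ and so has finitely many zeros. Hence $B(U)$ is injective and $z^*$ is the only solution. Every output lies in $X_n\otimes\cK'$, which is orthogonal to $z^*$. \qed

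\medskip
Nonseparability is used only to handle arbitrary queries. With $U$ the bilateral shift on $\ell^2(\mathbb Z)$, the same problem defeats every method that starts from $0$ and forms its queries and outputs from earlier answers by linear combinations and products with the $G_i$ and $G_i^*$. Such a method never leaves the spaces $X_i\otimes\ell^2(\mathbb Z_{\ge0})$.

\section{Extension: Only the Sum Is Monotone}\label{secsum}

Theorem~\ref{exact} settles what can be deduced from the moduli of the individual operators. One may instead know that
\[
A=\sum_{i=1}^nG_i^*T_iG_i
\]
is monotone, although the moduli do not show it. The set $\cS$ need not then be convex, and we aim for primal convergence only.

\subsection{Convergence under a constraint qualification}

Write $\Pi(x_1,\dots,x_n)=(x_i-G_ix_n)_{i<n}$ and $\mathcal U=\Pi(\dom T_1\times\dots\times\dom T_n)$.

\begin{assumption}\label{asum}
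\begin{enumerate}
\item For each $i$ there is $\kappa_i\ge0$ such that $T_i+\kappa_iI$ is maximal monotone.
\item $A$ is monotone and has a zero.
\item $\cone\mathcal U$ is a closed linear subspace.
\end{enumerate}
\end{assumption}

Part 1 holds for every $i\in\IF$ with $\kappa_i=L_i$. Part 3 is the usual qualification for sums and compositions. It holds, for example, if $T_1,\dots,T_{n-1}$ have full domain, or if the spaces are finite dimensional and some $z$ has $G_iz\in\operatorname{ri}\dom T_i$ for all $i$.

Let $\kappa=\sum_i\kappa_i\|G_i\|^2$ and fix $\tau>2\kappa$. For a center $c\in\cH_0$, let $\mathrm P(c)$ be problem \eqref{prob} with $T_n$ replaced by $T_n+\tau(\cdot-c)$. Its moduli are $\mu_i=-\kappa_i$ for $i<n$, $\mu_n=\tau-\kappa_n$, and $\nu_i=0$. They satisfy \eqref{simple}, so Assumption~\ref{aprob} holds with $Q_i=R_i$. By \eqref{two}, two forward steps suffice for $i\in\IF$.

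\medskip\noindent\textbf{Algorithm 2.} Choose $c^1$ and tolerances $\epsilon_j>0$ with $\sum_j\epsilon_j<\infty$. Starting with $j=1$, run Algorithm 1 on $\mathrm P(c^j)$. After each iteration $k\ge M$, compute $\omega=\Pi x^k$, $r=\sum_iG_i^*y_i^k$ and $y=(y_i^k)_{i<n}$. If
\begin{equation}\label{test}
\|r\|^2+\|\omega\|^2+\|\omega\|(1+\|y\|)\le\epsilon_j^2,
\end{equation}
set $c^{j+1}=x_n^k$, increase $j$, and continue from the current state.

\medskip
A change of center requires no synchronization. Adding $\tau(c^j-c^{j+1})$ to the second component of $q_n^k$, and of any result for index $n$ still being computed, turns it into a point on the new graph.

\begin{theorem}\label{sum}
Suppose that Assumptions~\ref{adelay} and~\ref{asum} hold, and that the steps computed for each problem $\mathrm P(c^j)$ are $\Delta$-steps for some $\Delta>0$. Then Algorithm 2 produces infinitely many centers, and $c^j$ converges weakly to a solution of \eqref{prob}.
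\end{theorem}

\begin{proof}
We use the following fact~\cite[Chapter~25]{BC}: if $T$ is maximal monotone, $G$ is bounded and linear, and $\cone(\dom T-\ran G)$ is a closed subspace, then $G^*TG$ is maximal monotone. Take $G=(G_1,\dots,G_n)$, and let $T$ be the product of the operators $T_i+\kappa_iI$. Since $\ker\Pi=\ran G$, the cone in question is $\Pi^{-1}(\cone\mathcal U)$, which is a closed subspace. Now $A+\tau I$ is the sum of $G^*TG$ and the bounded, strongly monotone linear operator $\tau I-\sum_i\kappa_iG_i^*G_i$. It is therefore onto. Hence $A$ is maximal monotone, and $J=(I+\tau^{-1}A)^{-1}$ is nonexpansive and everywhere defined. For each $c$, choose $w_i^c\in T_i(G_iJc)$ with $\sum_iG_i^*w_i^c=\tau(c-Jc)$, and let $w^c=(w_i^c)_{i<n}$.

Each $\mathrm P(c)$ is thus solvable. If some center were the last, Theorem~\ref{main}(a) would apply to the tail of the run. It would give $\omega\to0$ and $r\to0$ with $y$ bounded, so \eqref{test} would eventually hold. Hence there are infinitely many centers.

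Take any points $(x_i,y_i)\in\gra T_i$, for the original operators, and put
\[
\omega=\Pi x,\qquad y=(y_i)_{i<n},\qquad r=\sum_iG_i^*y_i+\tau(x_n-c),\qquad e=x_n-Jc.
\]
With $\omega_n=0$ we have $x_i-G_iJc=\omega_i+G_ie$. Let $\bar\kappa=\max_i\kappa_i$. Summing the inequalities $\ip{x_i-G_iJc}{y_i-w_i^c}\ge-\kappa_i\|x_i-G_iJc\|^2$ gives
\[
\ip{\omega}{y-w^c}+\ip e{r-\tau e}\ge-2\bar\kappa\|\omega\|^2-2\kappa\|e\|^2.
\]
With $\sigma=\tau-2\kappa>0$, Young's inequality yields
\begin{equation}\label{err}
\frac\sigma2\|e\|^2+\ip\omega{w^c}\le\frac{\|r\|^2}{2\sigma}+\ip\omega y+2\bar\kappa\|\omega\|^2.
\end{equation}

First fix the graph points and let $c$ vary. Then \eqref{err} shows that $\sup_c\ip\omega{w^c}/(1+\|c\|)^2<\infty$ for each $\omega\in\mathcal U$, and hence for each $\omega$ in the closed subspace $\cone\mathcal U$. By the uniform boundedness principle, there is a constant $C$ with
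\[
|\ip\omega{w^c}|\le C\|\omega\|(1+\|c\|)^2\qquad\text{for all $c$ and all }\omega\in\mathcal U.
\]
Now apply \eqref{err} at an iteration where \eqref{test} holds; the vector $r$ is the same in both. This gives a constant $C'$ with
\[
\|c^{j+1}-Jc^j\|\le C'\epsilon_j(1+\|c^j\|).
\]
For a zero $z^*$ of $A$, nonexpansiveness of $J$ then gives a constant $C''$ with
\[
1+\|c^{j+1}-z^*\|\le(1+C''\epsilon_j)(1+\|c^j-z^*\|).
\]
So $\{c^j\}$ is bounded, and $\sum_j\|c^{j+1}-Jc^j\|<\infty$. The proximal point iteration with summable errors converges weakly to a zero of a maximal monotone operator whenever one exists~\cite[Theorem~1]{Roc}. This completes the proof.
\end{proof}

\subsection{The qualification cannot be dropped}

For monotone summands, Theorem~\ref{main} needs no constraint qualification. One might hope that the same is true when only the sum is monotone. It is not, whatever the method.

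\begin{theorem}\label{nosum}
Let $n=3$, $G_i=I$, and $\cH_0=\R\times\ell^2\times\R$. For every deterministic method there is a solvable problem \eqref{prob} on which its outputs do not converge weakly to a solution, and in which $T_1$ and $T_2$ are normal cone operators of closed convex sets, $T_3$ is Lipschitz, and $T_1+T_2+T_3$ is monotone. This holds even if the method knows $T_2$ and $T_3$ completely.
\end{theorem}

\begin{proof}
Write $z=(t,\xi,s)$. Given $a\in\ell^2$ and weights $\theta_m\in(0,1]$, let $T_1$ and $T_2$ be the normal cone operators of
\[
C_1=\{z:\theta_m(\xi_m-a_m)^2\le s\text{ for all }m\ge1\},\qquad C_2=\{z:|t|\le1,\ s=0\}.
\]
Let $T_3z=(g(\xi),0,0)$, where $g(\xi)=\|(\xi_{2k-1})_k\|-\|(\xi_{2k})_k\|$. This map is $\sqrt2$-Lipschitz. The domain of the sum is $[-1,1]\times\{a\}\times\{0\}$. Since $T_3$ is constant there, the sum is monotone. Normal vectors to $C_1$ have first component zero, so the solutions are the points $(t,a,0)$ with $-g(a)\in N_{[-1,1]}(t)$. Solutions always exist, and $t=-\operatorname{sign}g(a)$ when $g(a)\ne0$.

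We construct $a$ and $\theta$ during the run. We may assume that in round $k$ the method asks for the projection onto $C_1$ of one point, whose $\xi$-component we call $\xi^k$, and then outputs a point with first coordinate $t^k$. Set $\sigma_1=1$. Put $\sigma_{k+1}=-\sigma_k$ if $\sigma_kt^k<-1/2$, and call this a \emph{switch}; otherwise put $\sigma_{k+1}=\sigma_k$. Let $\delta_0=0$ and $\delta_k=\sigma_k2^{-r_k}$, where $r_k$ counts the switches before round $k$. Then $\sum_k|\delta_k-\delta_{k-1}|\le4$.

On receiving query $k$, choose $a_{2k-1}$ and $a_{2k}$ with
\[
a_{2k-1}^2-a_{2k}^2=\delta_k-\delta_{k-1},\qquad a_{2k-1}^2+a_{2k}^2=|\delta_k-\delta_{k-1}|+2^{-k}.
\]
Both are nonzero, so we can pick the sign of $a_{2k}$ to make $a_{2k}\ne\xi^k_{2k}$. These choices ensure that $\|a\|^2\le5$ and that $g(a)$ has the sign of $\lim_k\delta_k$.

Denote the last two components of answer $j$ by $(\hat\xi^j,\hat s^j)$, and suppose inductively that $\hat s^j>0$ for $j<k$. Choose $\theta_{2k-1}=\theta_{2k}\in(0,1]$ so small that
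\[
\theta_{2k}(\|\hat\xi^j\|+3)^2\le\hat s^j\qquad\text{for all }j<k.
\]
Answer query $k$ with the projection onto the set $C^k\supseteq C_1$ defined by the first $2k$ constraints.

We check that $\hat s^k>0$. Otherwise $\hat s^k=0$ and $\hat\xi^k_m=a_m$ for $m\le2k$. Then $C^k$ contains the points $(t,\hat\xi^k+v,\|v\|^2)$ for all $t$ and $v$. Every normal vector to $C^k$ at the answer therefore has $\xi$-component zero. This gives $\xi^k=\hat\xi^k$, which contradicts $a_{2k}\ne\xi_{2k}^k$.

By the choice of the weights, each answer satisfies all later constraints. It therefore lies in $C_1$ and is the true projection onto $C_1$. So the run we have described is the run of the method on the final problem.

If there are infinitely many switches, then $t^k<-1/2$ and $t^k>1/2$ both occur infinitely often, and the outputs do not converge weakly. Otherwise $\sigma_k$ is eventually a constant $\sigma$. Then $g(a)$ has sign $\sigma$, and the only solution has $\sigma t=-1$, whereas $\sigma t^k\ge-1/2$ for all large $k$.
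\end{proof}

The problems in Theorem~\ref{nosum} satisfy parts 1 and 2 of Assumption~\ref{asum}, so part 3 cannot be omitted from Theorem~\ref{sum}. Their sums are not maximal monotone. We do not know whether maximality of the sum could replace part 3.

\end{document}
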